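\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm,algorithmic}
\usepackage{fullpage}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\title{Tight Bounds for Graph Reconstruction via MIS Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\textsf{Graph Reconstruction} (\textsf{GR}) asks for the edges of a hidden graph $G$ on a known set of $n$ vertices. A \textsf{Maximal Independent Set} (\textsf{MIS}) query names a vertex set $Q$ and is answered with an adversarially chosen maximal independent set of $G[Q]$.

For graphs of maximum degree $\Delta$, Konrad, O'Sullivan and Traistaru [ITCS 2025] gave a randomized algorithm with $O(\Delta^2\log n)$ queries and a deterministic one with $O(\Delta^3\log\frac n\Delta)$ queries. Michel and Scott [Theoretical Computer Science, 2025] showed that adaptive algorithms need $\Omega(\Delta^2\log(\frac n\Delta)/\log\Delta)$ queries. Both papers ask whether adaptivity helps deterministic algorithms.

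We prove that, for every fixed $\varepsilon>0$ and all $\Delta\le n^{1-\varepsilon}$, the adaptive query complexity is $\Theta(\Delta^2\log n)$, with or without randomization. In more detail:
\begin{enumerate}
\item We give a deterministic adaptive algorithm with $O(\Delta^2\log\frac{2n}{\Delta})$ queries. It works for every $\Delta$ and does not need to know $\Delta$.
\item We show that adaptive randomized algorithms need $\Omega(\Delta^2\log n)$ queries when $\Delta\le n^{1-\varepsilon}$. For larger $\Delta$, our algorithm is optimal up to a factor of $O(\log\log n)$.
\item We show that the non-adaptive randomized query complexity is $\Theta(\min\{n^2,\Delta^2\log n\})$ for every $\Delta$. This answers a further question of Michel and Scott in the negative.
\end{enumerate}
\end{abstract}

\section{Introduction}
A query algorithm sees its input only through an oracle, and its cost is the number of questions that it asks. The algorithm is \emph{non-adaptive} if it fixes all queries before seeing any answer. It uses $k$ \emph{rounds of adaptivity} if it submits them in $k$ batches. For any oracle, one would like to know the optimal cost and how it depends on adaptivity and randomization.

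\subparagraph*{Graph Reconstruction.}
In \textsf{Graph Reconstruction} (\textsf{GR}), the input is a graph $G=(V,E)$ with a known set $V$ of $n$ vertices, and the goal is to output $E$. The problem has been studied for oracles that report distances \cite{kmz18}, count or list connected components \cite{bmsx25,hp26}, or decide whether a set is independent \cite{abkrs04,ac08,ab19}. For the last of these, Angluin and Chen \cite{ac08} showed that $O(\log n)$ queries per edge suffice.

\subparagraph*{MIS Queries.}
Konrad, O'Sullivan and Traistaru \cite{kot25} introduced the \textsf{Maximal Independent Set} (\textsf{MIS}) oracle, which answers a query $Q\subseteq V$ with an arbitrary maximal independent set of $G[Q]$. For graphs of maximum degree $\Delta$, they gave a randomized algorithm with $O(\Delta^2\log n)$ queries and a deterministic algorithm with $O(\Delta^3\log\frac n\Delta)$ queries, both non-adaptive. They also proved that every algorithm needs $\Omega(\Delta^2+\log n)$ queries.

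Michel and Scott \cite{ms25} raised the general lower bound to $\Omega(\Delta^2\log(\frac n\Delta)/\log\Delta)$. For non-adaptive algorithms, they obtained $\Omega(\Delta^2\log\frac n\Delta)$ in the randomized case and $\Omega(\min\{n^2,\Delta^3\log n/\log\Delta\})$ in the deterministic case.

For adaptive algorithms, this left a gap of at least $\log\Delta$ with randomization and of $\Delta\log\Delta$ without it. Both papers end by asking whether an adaptive deterministic algorithm can beat $\Delta^3\log\frac n\Delta$. Michel and Scott also ask whether $O(\Delta^2\log\frac n\Delta)$ non-adaptive randomized queries always suffice.

\subsection{Our Results}
We answer both questions, and we close both gaps for $\Delta\le n^{1-\varepsilon}$, where the adaptive complexity turns out to be $\Theta(\Delta^2\log n)$ (\textbf{Corollary~\ref{cor:tight}}). Table~\ref{tab:results} compares the old and new bounds.

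Throughout, the input has maximum degree at most $\Delta$, where $1\le\Delta\le n-1$. We write $\log$ for the binary logarithm and set
\[
N=n/\Delta\qquad\text{and}\qquad\lambda=\log(2N)\ .
\]

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|l|l|l}
 & Algorithm \cite{kot25} & Lower bound \cite{kot25,ms25} & This paper\\
\hline
Adaptive deterministic & $O(\Delta^3\lambda)$ & $\Omega(\Delta^2+\Delta^2\lambda/\log\Delta)$ & $\Theta(\Delta^2\lambda)^*$\\
Adaptive randomized & $O(\Delta^2\log n)$ & $\Omega(\Delta^2+\Delta^2\lambda/\log\Delta)$ & $\Theta(\Delta^2\lambda)^*$\\
Non-adaptive randomized & $O(\Delta^2\log n)$ & $\Omega(\Delta^2\lambda)$ & $\Theta(\min\{n^2,\Delta^2\log n\})$
\end{tabular}
\caption{The \textsf{MIS} query complexity of \textsf{GR}. In the starred entries, the upper bound holds for all $\Delta$. The lower bound holds for $\Delta\le n^{1-\varepsilon}$, and up to a factor of $O(\log\log n)$ for all $\Delta$.\label{tab:results}}
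\end{table}

\noindent\textbf{Algorithms.}
We give a deterministic algorithm that uses $O(\Delta^2\lambda)$ queries and $O(\lambda)$ rounds of adaptivity (\textbf{Theorem~\ref{thm:ub}}). The same number of queries suffices when $\Delta$ is unknown (\textbf{Corollary~\ref{cor:unknown}}). This saves a factor of $\Delta$ over the previous deterministic bound. For $\Delta=n^{1-o(1)}$, it also improves on the randomized bound $O(\Delta^2\log n)$.

\medskip
\noindent\textbf{Lower Bounds.}
We prove that adaptive randomized algorithms need $\Omega(\Delta^2\lambda^2/\log n)$ queries (\textbf{Theorem~\ref{thm:lb}}), which matches our algorithm whenever $\Delta\le n^{1-\varepsilon}$. A second construction gives $\Omega(\Delta^2\lambda/\log\log n)$ (\textbf{Theorem~\ref{thm:dense}}), which is stronger when $\Delta$ is very close to $n$.

For non-adaptive randomized algorithms, we prove the bound $\Omega(\min\{n^2,\Delta^2\log n\})$ (\textbf{Theorem~\ref{thm:nonadaptive}}). Hence either the randomized algorithm of \cite{kot25} or querying all pairs is optimal in this class. Together, our results show that adaptivity saves randomized algorithms an unbounded factor when $\Delta=n^{1-o(1)}$ and $\Delta=o(n)$, and only a constant factor when $\Delta\le n^{1-\varepsilon}$ or $\Delta=\Omega(n)$.

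\subsection{Techniques}
\textbf{Algorithms.}
The algorithms of \cite{kot25} find, for each non-edge, an answer that contains both of its endpoints. We use maximality to certify edges as well. If a queried vertex $u$ is missing from the answer, and $v$ is its only possible neighbour in the query, then $uv$ is an edge.

We maintain the set of pairs that are still open and shrink it by a constant factor in every phase. A phase picks a proper partial colouring with $O(\Delta)$ colours and queries the union of every two colour classes. A vertex $u$ can be left out of at most $\Delta$ of the answers to its queries. If $u$ lies in many open pairs, and their other endpoints are well spread over the colours, then this spoils only a small fraction of them. If $u$ lies in few open pairs, then leaving it out typically certifies an edge. We show that a fixed pool of $O(\Delta\lambda)$ colourings always contains a suitable one. The pool is made proper only once, at the start, at a cost of $O(\Delta)$ queries per colouring.

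\medskip
\noindent\textbf{Lower Bounds.}
Like Michel and Scott \cite{ms25}, we look for a large family of graphs on which each query has few possible answers. Their graphs contain a clique of size $\Theta(\Delta)$, and an answer may have to name one of its vertices. This is the source of their $\log\Delta$ loss.

Our graphs consist of many disjoint hidden bipartite graphs, placed on \emph{blocks} of vertices, and a known \emph{frame} whose edges run between different blocks. The oracle visits the blocks in turn and takes, in each one, the side with more available vertices. The resulting independent set $P$ depends only on the query. What the oracle has to disclose is which available vertices on the smaller sides are dominated through hidden edges, and this takes at most $|P|$ bits.

For $\Delta\le n^{1/2-\varepsilon}$, the frame could simply be a union of $O(N)$ cliques, each meeting every block at most once. Then an answer carries $O(N)$ bits, while the hidden graphs carry $\Omega(n\Delta\log n)$ bits, and the bound follows. For larger $\Delta$, there are too few blocks for such cliques. We therefore use hidden graphs in which any two large sets on opposite sides are joined by an edge, which caps the contribution of each block. It then suffices that the frame has no large independent set that is \emph{spread out} over the blocks, and such frames exist.

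The non-adaptive bound uses the \emph{disguised items} of group testing, and in particular Aldridge's \cite{a19} estimate for them via a correlation inequality.

\subsection{Further Related Work}
Bay, Price and Scarlett \cite{bps20} proved that non-adaptive probabilistic group testing with $k$ defectives needs $\Theta(\min\{n,k\log n\})$ tests. Theorem~\ref{thm:nonadaptive} is the analogue for \textsf{MIS} queries. Our pool of colourings is a variant of the codes from which superimposed codes are built \cite{ks64,pr11}. Unions of two colour classes are also queried by Harviainen and Parviainen \cite{hp26}, who obtain explicit non-adaptive schemes of size $\Delta^{O(1)}\log n$ in this way.

\subsection{Outline}
Section~\ref{sec:ub} contains the algorithms and Section~\ref{sec:lb} the lower bounds. Section~\ref{sec:conclusion} states what remains open.

\section{Algorithms}\label{sec:ub}
We construct the pool of colourings in Subsection~\ref{sec:schemes}, analyse the algorithm in Subsection~\ref{sec:det}, and remove the need to know $\Delta$ in Subsection~\ref{sec:unknown}. For a set $H$ of vertex pairs, $\Gamma_H(u)$ and $\deg_H(u)$ denote the neighbourhood and the degree of $u$ in $(V,H)$.

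\subsection{Colouring Schemes}\label{sec:schemes}
\begin{definition}[$k$-Colouring-Scheme]
A sequence of maps $c_1,\dots,c_R:V\to[16k]$ is a \emph{$k$-Colouring-Scheme of size $R$} if, for every $v\in V$ and every $W\subseteq V\setminus\{v\}$ with $|W|\le k$, at most $R/8$ indices $i$ satisfy $c_i(v)\in c_i(W)$.
\end{definition}

\begin{lemma}\label{lem:scheme}
For $1\le k\le n$, there is a $k$-Colouring-Scheme of size $R=\lceil100k\ln(en/k)\rceil$.
\end{lemma}
\begin{proof}
Choose all values $c_i(v)$ independently and uniformly. For fixed $v$ and $W$, the events $c_i(v)\in c_i(W)$ are independent, and each has probability at most $1/16$. By a Chernoff bound, more than $R/8$ of them occur with probability at most $e^{-R/48}$. The number of pairs $(v,W)$ is at most $n(en/k)^k\le(en/k)^{2k}<e^{R/48}$, so a union bound completes the proof.
\end{proof}

\subsection{Deterministic Adaptive Algorithm}\label{sec:det}
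Algorithm~\ref{alg:main} receives a guess $D$ for the maximum degree. It first queries every colour class of a $10D$-Colouring-Scheme and obtains independent sets $I_{i,a}\subseteq c_i^{-1}(a)$. It then maintains a set $H$ of \emph{open pairs} and a disjoint set $E'$ of \emph{confirmed edges}, with the invariant
\begin{equation}\label{eq:inv}
E'\subseteq E\subseteq E'\cup H\ .
\end{equation}

The following notions are evaluated at the start of each phase and stay fixed during that phase. For every vertex $u$, split $\Gamma_H(u)$ into $\lceil\deg_H(u)/(8D)\rceil$ sets of size at most $8D$, called the \emph{groups of $u$}. Call $u$ \emph{light} if $\deg_H(u)\le8D$. For $uv\in H$, let $X$ be the group of $u$ that contains $v$, and put
\[
W(u,v)=\{u\}\cup\Gamma_{E'}(u)\cup(X\setminus\{v\})\ .
\]
Since $H$ and $E'$ are disjoint, $v\notin W(u,v)$.

\begin{definition}[Clean Pair]
For $uv\in H$, the ordered pair $(u,v)$ is \emph{$i$-clean} if $v\in I_{i,c_i(v)}$ and $c_i(v)\notin c_i(W(u,v))$. The open pair $uv$ is \emph{$i$-clean} if both $(u,v)$ and $(v,u)$ are.
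\end{definition}

The algorithm can tell which pairs are $i$-clean without further queries. The endpoints of an $i$-clean pair have different colours under $c_i$, because $u\in W(u,v)$.

\begin{algorithm}[ht]
\begin{algorithmic}
\REQUIRE Vertex set $V$, integer $1\le D\le n$
\STATE \textbf{if} $10D>n$ \textbf{then} query every pair of vertices and \textbf{return} the graph
\STATE Let $c_1,\dots,c_R$ be the $10D$-Colouring-Scheme of Lemma~\ref{lem:scheme}
\STATE $I_{i,a}\gets\text{query}(c_i^{-1}(a))$ for all $i\in[R]$ and $a\in[160D]$
\STATE $H\gets\binom V2$, $E'\gets\varnothing$
\FOR{$\lceil2\log_{4/3}(n/D)\rceil$ phases}
  \STATE Choose $i\in[R]$ that maximizes the number of $i$-clean open pairs
  \STATE $J_{\{a,b\}}\gets\text{query}(I_{i,a}\cup I_{i,b})$ for all colours $a<b$
  \FOR{every $i$-clean open pair $uv$, with $J=J_{\{c_i(u),c_i(v)\}}$}
    \IF{$u,v\in J$}
      \STATE Delete $uv$ from $H$
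    \ELSIF{$\{u,v\}\setminus J$ contains a light vertex}
      \STATE Move $uv$ from $H$ to $E'$
    \ENDIF
  \ENDFOR
\ENDFOR
\STATE \textbf{if} $|H|>D^2$ \textbf{then return} \texttt{fail}
\STATE Query every pair in $H$ and add those that are edges to $E'$
\RETURN $(V,E')$
\end{algorithmic}
\caption{Deterministic adaptive reconstruction\label{alg:main}}
\end{algorithm}

We first check that the algorithm never draws a wrong conclusion, even if $D$ is too small.

\begin{lemma}\label{lem:sound}
For every input graph and every $D$, Algorithm~\ref{alg:main} maintains Invariant~\eqref{eq:inv}. In particular, it returns either $G$ or \texttt{fail}.
\end{lemma}
\begin{proof}
A deleted pair lies in an independent set and is therefore a non-edge.

Suppose that $uv$ is moved to $E'$ because $u$ is light and $u\notin J$. As $uv$ is $i$-clean, $u$ belongs to the query $I_{i,c_i(u)}\cup I_{i,c_i(v)}$. By maximality, $u$ has a neighbour $w\in J$. The set $I_{i,c_i(u)}$ is independent, so $c_i(w)=c_i(v)$. Since $u$ has only one group, the invariant at the start of the phase gives
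\[
w\in\Gamma_{E'}(u)\cup\Gamma_H(u)\subseteq W(u,v)\cup\{v\}\ .
\]
No vertex of $W(u,v)$ has colour $c_i(v)$. Hence $w=v$ and $uv\in E$.

Finally, a query consisting of two vertices reveals whether they are adjacent.
\end{proof}

\begin{lemma}\label{lem:progress}
If $G$ has maximum degree at most $D$, then at most three quarters of the pairs that are open at the start of a phase are still open at its end.
\end{lemma}
\begin{proof}
Let $H$ be the set of open pairs at the start of the phase, and let $uv\in H$. The set $W=W(u,v)\cup\Gamma_E(v)$ does not contain $v$, and
\[
|W|\le1+D+(8D-1)+D=10D\ .
\]
Suppose that $c_i(v)\notin c_i(W)$. Then $v$ has no neighbour in its own colour class, so $v\in I_{i,c_i(v)}$ by maximality, and $(u,v)$ is $i$-clean. Thus $(u,v)$ fails to be $i$-clean for at most $R/8$ indices, and $uv$ for at most $R/4$ indices. By averaging, at most $|H|/4$ open pairs are not $i$-clean for the index $i$ that the algorithm chooses.

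Now consider an $i$-clean pair that stays open. It has an endpoint $u$ that is not light and is missing from the corresponding answer $J$. Charge the pair to $u$, and let $v$ be its other endpoint. As in the proof of Lemma~\ref{lem:sound}, $u$ has a neighbour of colour $c_i(v)$. So $c_i(v)$ is one of the at most $D$ colours in $c_i(\Gamma_E(u))$.

Within one group of $u$, the vertices $v$ for which $(u,v)$ is $i$-clean have distinct colours. Each group therefore accounts for at most $D$ charges. Since $\deg_H(u)>8D$, the number of pairs charged to $u$ is at most
\[
D\left\lceil\frac{\deg_H(u)}{8D}\right\rceil\le\frac{\deg_H(u)}4\ .
\]
Summing over $u$, at most $|H|/2$ clean pairs stay open. In total, at most $|H|/4+|H|/2$ pairs do.
\end{proof}

\begin{theorem}\label{thm:ub}
With $D=\Delta$, Algorithm~\ref{alg:main} deterministically reconstructs every graph of maximum degree at most $\Delta$, using $O(\Delta^2\log\frac{2n}\Delta)$ \textsf{MIS} queries and $O(\log\frac{2n}\Delta)$ rounds of adaptivity.
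\end{theorem}
\begin{proof}
If $10D>n$, then the algorithm asks at most $50D^2$ queries in one round. Otherwise, Lemma~\ref{lem:progress} shows that at most $\binom n2(D/n)^2\le D^2$ pairs are open after the last phase, and the output is correct by Lemma~\ref{lem:sound}. The first round has $160D\cdot R=O(D^2\log\frac{2n}D)$ queries. It is followed by $O(\log\frac{2n}D)$ rounds of $O(D^2)$ queries each.
\end{proof}

\subsection{Reconstruction without Knowledge of $\Delta$}\label{sec:unknown}
Since Algorithm~\ref{alg:main} recognizes its own failure, we can double the guess $D$, as is also done in \cite{kot25}.

\begin{corollary}\label{cor:unknown}
There is a deterministic adaptive algorithm that is given only $V$ and reconstructs every graph of maximum degree at most $\Delta$ with $O(\Delta^2\log\frac{2n}\Delta)$ \textsf{MIS} queries.
\end{corollary}
\begin{proof}
Run Algorithm~\ref{alg:main} with $D=1,2,4,\dots$ until it does not fail. The output is correct by Lemma~\ref{lem:sound}. A run succeeds if $D\ge\Delta$ or $10D>n$, so the last guess $D^*$ satisfies $D^*<2\Delta$ and $D^*\le n$.

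On any input, a run costs $O(f(D))$ queries, where $f(x)=x^2\log\frac{2n}x$. The function $f$ is increasing on $[1,n]$, and $f(2x)\ge2f(x)$ for $x\le n/2$. The total cost is therefore $O(f(D^*))$, and $f(D^*)\le4f(\Delta)$.
\end{proof}

\section{Lower Bounds}\label{sec:lb}
We say that an algorithm \emph{solves} \textsf{GR} if it outputs $G$ with probability greater than $1/2$, for every graph $G$ on $V$ of maximum degree at most $\Delta$ and every \textsf{MIS} oracle. The algorithm may know $\Delta$, and we count its queries in the worst case. At least one query is always necessary, so we assume in all proofs that $n$ is sufficiently large.

Subsection~\ref{sec:lb-main} proves the tight bound for adaptive algorithms, Subsection~\ref{sec:lb-dense} treats very large degrees, and Subsection~\ref{sec:lb-nonadaptive} treats non-adaptive algorithms.

\subsection{Lower Bound for Adaptive Randomized Algorithms}\label{sec:lb-main}
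We start with two known facts, whose short proofs we include. The first is the counting argument used in \cite{ms25}.

\begin{definition}[$b$-Bit Answers]
A family $\mathcal G$ of graphs on $V$ \emph{admits $b$-bit answers} if one can fix a maximal independent set $I(G,Q)$ of $G[Q]$, for all $G\in\mathcal G$ and $Q\subseteq V$, such that $|\{I(G,Q):G\in\mathcal G\}|\le2^b$ for every $Q$.
\end{definition}

\begin{lemma}\label{lem:count}
If a family $\mathcal G$ of graphs of maximum degree at most $\Delta$ admits $b$-bit answers, then solving \textsf{GR} requires at least $(\log|\mathcal G|-1)/b$ queries.
\end{lemma}
\begin{proof}
Let the oracle answer with $I(G,Q)$. For some outcome of its random choices, the algorithm is correct on more than half of $\mathcal G$. With this outcome fixed, $T$ queries lead to at most $2^{bT}$ sequences of answers, and hence to at most $2^{bT}$ outputs.
\end{proof}

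\begin{lemma}[\cite{kot25}]\label{lem:square}
Solving \textsf{GR} requires $\Omega(\Delta^2)$ queries.
\end{lemma}
\begin{proof}
Let $G_0$ consist of two disjoint cliques $A,B$ of size $a=\lceil\Delta/2\rceil$ and isolated vertices. Consider the $a^2$ graphs obtained by adding one edge between $A$ and $B$. For each $Q$, fix a maximal independent set of $G_0[Q]$, and let the oracle return it unless it contains both ends of the added edge. Each of these default answers contains at most one pair from $A\times B$. A deterministic algorithm with $T$ queries thus sees only default answers on all but $T$ of the graphs, and is correct on at most $T+1$ of them. Fixing the random choices as before gives $T+1>a^2/2$.
\end{proof}

We now describe our graphs. Fix disjoint \emph{blocks} $V_1,\dots,V_r\subseteq V$, each divided into two \emph{sides} $A_i$ and $B_i$. Vertices outside the blocks will be isolated.

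\begin{definition}[Frame, Joined Graph]
A \emph{$(t,b)$-frame} is a graph $F$ on $V_1\cup\dots\cup V_r$ such that:
\begin{enumerate}
\item no edge of $F$ lies inside a block, and
\item every independent set of $F$ with at most $t$ vertices in each block has size at most $b$.
\end{enumerate}
A bipartite graph is \emph{$s$-joined} if there is an edge between any $s$ vertices on one side and any $s$ vertices on the other side.
\end{definition}

The next lemma is the core of the argument.

\begin{lemma}\label{lem:oracle}
Let $s$ be a positive integer, let $t=s\lceil\log n\rceil$, and let $F$ be a $(t,b)$-frame. Let $\mathcal G$ be a family of graphs of the form $F\cup G_1\cup\dots\cup G_r$, where each $G_i$ is an $s$-joined bipartite graph with sides $A_i$ and $B_i$. Then $\mathcal G$ admits $b$-bit answers.
\end{lemma}
\begin{proof}
Fix a query $Q$. Queried vertices outside the blocks belong to every answer, so we may assume that there are none.

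For $i=1,\dots,r$ in turn, define sets $P_i$ and $W_i$ as follows. Call a vertex of $Q\cap V_i$ \emph{available} if it has no $F$-neighbour in $P_1\cup\dots\cup P_{i-1}$. Choose the side of $V_i$ with more available vertices, taking $A_i$ in case of a tie. Let $P_i$ be the set of available vertices on this side, and $W_i$ the set of those on the other side. Thus $|W_i|\le|P_i|$. These sets depend only on $Q$ and $F$, and $P=\bigcup_iP_i$ is independent in every graph of $\mathcal G$.

Given $G=F\cup G_1\cup\dots\cup G_r$ in $\mathcal G$, put
\[
S_i=\{w\in W_i: w\text{ has no $G_i$-neighbour in }P_i\}\ ,\qquad S=\bigcup_iS_i\ .
\]
No edge of $G_i$ lies inside $P_i\cup S_i$, so $G[P\cup S]=F[P\cup S]$. Let $I(G,Q)$ be obtained by greedily extending $P$, in a fixed order of $V$, to a maximal independent set of $F[P\cup S]$.

Every vertex of $Q\setminus(P\cup S)$ is unavailable or lies in some $W_i\setminus S_i$. In both cases it has a neighbour in $P$. Hence $I(G,Q)$ is a maximal independent set of $G[Q]$. Moreover, it depends on $G$ only through $S$.

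It remains to count the possible sets $S$. Since $S_i\subseteq W_i$, there are at most $2^{|P_i|}$ possibilities for $S_i$. We also have $|S_i|<s$, because $|P_i|\ge|S_i|$ and the $s$-joined graph $G_i$ has no edge between these sets. This leaves at most $n^s\le2^t$ possibilities for $S_i$. The number of possible answers is therefore at most
\[
2^{\sum_i\min\{|P_i|,t\}}\ .
\]
Keeping $\min\{|P_i|,t\}$ vertices of each $P_i$ gives an independent set of $F$ with at most $t$ vertices in each block. So the exponent is at most $b$.
\end{proof}

\noindent\textit{Remark:} This oracle just runs the \textsf{Greedy} algorithm, starting with the vertices of $P$. The order in which it scans the vertices does not depend on the hidden edges.

\medskip
Next, we construct frames of small degree and many joined graphs.

\begin{lemma}\label{lem:frame}
Let $t,d$ be positive integers with $(N/(4t))^d>n^2$. For any choice of blocks, there is a $(t,16dN)$-frame of maximum degree less than $\Delta/2$.
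\end{lemma}
\begin{proof}
Let $\kappa=\lceil\Delta/(2d)\rceil$ and $M=\lceil2n/\kappa\rceil$. Since $\Delta/(2d)\le\kappa\le\Delta$, we have $2N\le M\le8dN$.

Consider $M$ cells with $\kappa$ slots each. A \emph{placement} is a uniformly random injection of $V_1\cup\dots\cup V_r$ into the slots. Take $d$ independent placements. Join two vertices in $F$ if they lie in different blocks and share a cell in at least one placement. All degrees are at most $d(\kappa-1)<\Delta/2$.

Fix a set $X$ of $2M$ block vertices with at most $t$ in each block, and reveal their slots in one placement one at a time. Call a step a \emph{repeat} if the current vertex lands in a cell that holds an earlier vertex of $X$ from its own block. At most $t\kappa$ slots cause a repeat, and at least $M\kappa-n\ge M\kappa/2$ slots are free. Conditioned on any history, a repeat thus has probability at most $2t/M\le t/N$.

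At least $M$ vertices of $X$ land in a cell that already holds a vertex of $X$. If $X$ is independent in $F$, then all these steps are repeats. The probability of at least $M$ repeats is at most
\[
\binom{2M}{M}\Big(\frac tN\Big)^M\le\Big(\frac{4t}N\Big)^M\ .
\]
This must happen in all $d$ placements, so $X$ is independent with probability at most $(4t/N)^{dM}<n^{-2M}$. There are at most $n^{2M}$ choices for $X$, so for some outcome none of them is independent. Then every independent set with at most $t$ vertices in each block has size less than $2M\le16dN$.
\end{proof}

\begin{lemma}\label{lem:joined}
Let $D,h$ be positive integers with $2Dh\le n$, and let $s=\lceil3h\ln n\rceil$. On two given sides of size $Dh$, there are at least $\frac12(h!)^{D^2}$ bipartite graphs that are $D$-regular and $s$-joined.
\end{lemma}
\begin{proof}
Split each side into $D$ parts of size $h$, and put a perfect matching between every two parts on opposite sides. This gives $(h!)^{D^2}$ distinct $D$-regular graphs. Choose one uniformly at random.

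Let $X,Y$ be sets of size $s$ on opposite sides. Suppose that they meet the parts of their sides in $x_1,\dots,x_D$ and $y_1,\dots,y_D$ vertices, respectively. The matching between parts $j$ and $k$ has no edge between $X$ and $Y$ with probability at most $(1-y_k/h)^{x_j}\le e^{-x_jy_k/h}$. The matchings are independent, so there is no such edge at all with probability at most $e^{-s^2/h}\le n^{-3s}$. By a union bound over at most $n^{2s}$ pairs $(X,Y)$, the graph is $s$-joined with probability at least $1-n^{-s}\ge1/2$.
\end{proof}

\begin{theorem}\label{thm:lb}
For all $1\le\Delta\le n-1$, every adaptive randomized algorithm that solves \textsf{GR} requires
\[
\Omega\left(\frac{\Delta^2\log^2(2n/\Delta)}{\log n}\right)
\]
\textsf{MIS} queries.
\end{theorem}
\begin{proof}
If $N<\log^{12}n$, then the claimed bound is $O(\Delta^2)$ and Lemma~\ref{lem:square} applies. Assume that $N\ge\log^{12}n$, and set
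\[
D=\Big\lceil\frac\Delta2\Big\rceil,\quad h=r=\Big\lfloor\sqrt{N/2}\Big\rfloor,\quad s=\lceil3h\ln n\rceil,\quad t=s\lceil\log n\rceil,\quad d=\Big\lceil\frac{8\log n}{\log N}\Big\rceil\ .
\]
Since $2Dhr\le\Delta N=n$, we can fix $r$ blocks whose sides have size $Dh$.

We have $t=O(\sqrt N\log^2n)=O(N^{2/3})$. For large $n$, this gives $N/(4t)>N^{1/4}$, and hence $(N/(4t))^d>n^2$. Let $F$ be the frame from Lemma~\ref{lem:frame}. Let $\mathcal G$ consist of all graphs $F\cup G_1\cup\dots\cup G_r$ in which each $G_i$ is a $D$-regular $s$-joined bipartite graph with sides $A_i,B_i$. All degrees are less than $\Delta/2+D\le\Delta+1/2$, and so at most $\Delta$.

By Lemma~\ref{lem:joined},
\[
\log|\mathcal G|\ge r\big(D^2\log(h!)-1\big)=\Omega(\Delta^2N\log N)\ .
\]
By Lemma~\ref{lem:oracle}, $\mathcal G$ admits $16dN$-bit answers. Lemma~\ref{lem:count} now gives the lower bound $\Omega(\Delta^2\log N/d)$, and $d=O(\log n/\log N)$.
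\end{proof}

For $\Delta\le n^{1-\varepsilon}$, we have $\log(2n/\Delta)\ge\varepsilon\log n$. Theorems~\ref{thm:ub} and~\ref{thm:lb} therefore yield our main result.

\begin{corollary}\label{cor:tight}
Fix $\varepsilon>0$. For all $1\le\Delta\le n^{1-\varepsilon}$, the deterministic and the randomized adaptive \textsf{MIS} query complexities of \textsf{GR} are both $\Theta(\Delta^2\log n)$.
\end{corollary}

\subsection{Lower Bound for Very Large Degrees}\label{sec:lb-dense}
Theorem~\ref{thm:lb} weakens as $\Delta$ approaches $n$. In this range, we cover $V$ by cliques and restrict the hidden edges to a Kneser-type graph. The oracle can then choose a vertex in advance from almost every clique that is heavily queried.

\begin{theorem}\label{thm:dense}
For all $n\ge4$ and $1\le\Delta\le n-1$, every adaptive randomized algorithm that solves \textsf{GR} requires $\Omega(\Delta^2\log(2n/\Delta)/\log\log n)$ \textsf{MIS} queries.
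\end{theorem}
\begin{proof}
By Lemma~\ref{lem:square}, we may again assume that $N\ge\log^{12}n$. Let $D=\lceil\Delta/2\rceil$, and partition $V$ into $M=\lceil n/D\rceil\le3N$ \emph{cells} of size at most $D$. Put $\ell=\lceil\log n\rceil$, $m=\ell^4$ and $K=3\ell^3$.

We assign a label $L(v)\subseteq[m]$ to each vertex, and call a pair of vertices \emph{eligible} if they lie in different cells and have disjoint labels. We claim that the labels can be chosen such that:
\begin{enumerate}
\item the union of the labels of any $K$ vertices misses fewer than $K$ elements of $[m]$, and
\item at least $n^2/20$ pairs are eligible.
\end{enumerate}
To see this, put each element into each label independently with probability $\ell^{-2}$. Since $m\le n$, Property~1 fails with probability at most
\[
n^Km^Ke^{-K^2/\ell^2}\le n^{2K}e^{-3\ell K}\le n^{-K}\ .
\]
At least $n(n-D)/2\ge2n^2/5$ pairs lie in different cells, and each of them is eligible with probability $(1-1/m)^m\ge1/4$. So the number of eligible pairs has expectation at least $n^2/10$. As it never exceeds $n^2/2$, Property~2 holds with probability at least $1/10$. This proves the claim.

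Let $z=\lfloor n\Delta/200\rfloor$. The family $\mathcal G$ consists of the graphs obtained by turning each cell into a clique and adding $z$ eligible pairs as edges, at most $D$ of them at any vertex. All degrees are at most $2D-1\le\Delta$.

To bound $|\mathcal G|$, add the $z$ pairs one at a time. At any moment, at most $2z/D\le n/50$ vertices lie in $D$ added pairs. Hence at least $n^2/20-n^2/50-z\ge n^2/40$ choices remain for the next pair, and
\[
|\mathcal G|\ge\frac{(n^2/40)^z}{z!}\ge\Big(\frac{n^2}{40z}\Big)^z\ge(5N)^z\ .
\]
Thus $\log|\mathcal G|=\Omega(\Delta^2N\log N)$.

Now fix a query $Q$. Call a cell \emph{large} if it contains at least $K$ vertices of $Q$. Say that a cell \emph{misses} $j\in[m]$ if none of its vertices in $Q$ has $j$ in its label. By Property~1 and averaging, some $j$ is missed by at most $MK/m=3M/\ell$ large cells. From each of the other large cells, pick a vertex $v\in Q$ with $j\in L(v)$. The resulting set $P$ does not depend on $G$. It contains no eligible pair and at most one vertex per cell, so it is independent in every $G\in\mathcal G$. The oracle answers with any maximal independent set of $G[Q]$ that contains $P$.

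An answer has at most one vertex in each cell. There is one possibility in a cell that meets $P$, at most $K$ in a cell that is not large, and at most $D+1\le n$ in each of the at most $3M/\ell$ remaining cells. So $\mathcal G$ admits $b$-bit answers with $b=M\log K+3M=O(N\log\log n)$, and Lemma~\ref{lem:count} completes the proof.
\end{proof}

\subsection{Lower Bound for Non-adaptive Randomized Algorithms}\label{sec:lb-nonadaptive}
Our last construction hides $\Theta(\Delta)$ independent group testing instances in the graph. We use Harris's inequality \cite{h60}: for increasing events in a product of independent bits, the probability that all of them occur is at least the product of their probabilities.

\begin{theorem}\label{thm:nonadaptive}
For all $1\le\Delta\le n-1$, every non-adaptive randomized algorithm that solves \textsf{GR} requires $\Omega(\min\{n^2,\Delta^2\log n\})$ \textsf{MIS} queries.
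\end{theorem}
\begin{proof}
For $\Delta\le n^{3/4}$, this follows from Theorem~\ref{thm:lb} and was already shown in \cite{ms25}. Let $\Delta>n^{3/4}$, and suppose that a non-adaptive algorithm solves \textsf{GR} with
\[
T\le\min\{n^2/512,\ 2^{-16}\Delta^2\ln n\}
\]
queries. Put $p=\Delta/(2n)\le1/2$. Form $U\subseteq V$ by including each vertex independently with probability $p$, and let $W=V\setminus U$. Make each pair in $U\times W$ an edge independently with probability $p$. The oracle answers $Q$ with $Q\cap W$ together with all vertices of $Q\cap U$ that have no neighbour in $Q$.

By Chernoff bounds, with probability $1-o(1)$ we have $\Delta/4\le|U|\le3\Delta/4$ and all degrees are at most $\Delta$. We can therefore fix the random choices of the algorithm, and with them its queries, so that it outputs this random graph with probability at least $1/2-o(1)$. We will show that this probability is at most $1/4+o(1)$.

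For a query $Q$, write $x_Q=|Q\cap U|$ and $y_Q=|Q\cap W|$. Let $Z$ be the sum of $x_Q/y_Q$ over all queries with $y_Q\ge1$. If $|Q|=q$, then
\[
\mathbb E\Big[\frac{x_Q}{y_Q+1}\Big]=\sum_{x=1}^q\binom q{x-1}p^x(1-p)^{q-x}\le\frac p{1-p}\le2p\ .
\]
Hence $\mathbb E[Z]\le4pT$, and $Z>16pT$ has probability at most $1/4$. Fix a set $U$ with $Z\le16pT$ and $\Delta/4\le|U|\le3\Delta/4$. It suffices to show that the algorithm now succeeds with probability $o(1)$. Note that $|U||W|\ge\Delta n/16=pn^2/8$.

Call $(u,v)\in U\times W$ \emph{exposed} if some query $Q$ has $u\in Q$ and $Q\cap W=\{v\}$. The number of exposed pairs is at most $Z\le pn^2/32\le|U||W|/4$. Call $(u,v)$ \emph{disguised} if every query that contains $u$ and $v$ also contains a neighbour of $u$ other than $v$.

Suppose that $(u,v)$ is not exposed, and let $Q$ be a query that contains both vertices. Then $y_Q\ge2$, and $Q$ contains a neighbour of $u$ other than $v$ with probability
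\[
1-(1-p)^{y_Q-1}\ge1-e^{-py_Q/2}\ge\exp\Big(-\frac8{p^2y_Q^2}\Big)\ .
\]
Here we used that $1-e^{-\xi}\ge\exp(-1/(e^\xi-1))\ge\exp(-2/\xi^2)$ for $\xi>0$. By Harris's inequality, $(u,v)$ is disguised with probability at least $e^{-\phi(u,v)}$, where $\phi(u,v)=\sum_{Q\ni u,v}8/(p^2y_Q^2)$. Summing over the pairs that are not exposed gives
\[
\frac1{|U||W|}\sum_{(u,v)}\phi(u,v)\le\frac8{pn^2}\cdot\frac{8Z}{p^2}\le\frac{4096\,T}{\Delta^2}\le\frac{\ln n}{16}\ .
\]
So at most $|U||W|/4$ of these pairs have $\phi(u,v)>\frac14\ln n$. It follows that at least half of all pairs in $U\times W$ are disguised with probability at least $n^{-1/4}$. We can thus fix a set $U'\subseteq U$ with $|U'|\ge|U|/2\ge\Delta/8$ and, for each $u\in U'$, one such pair $(u,v_u)$. We call these pairs \emph{designated}.

Let $Y$ be the number of designated pairs that are disguised. Whether $(u,v_u)$ is disguised depends only on the pairs $(u,w)$ with $w\ne v_u$. These events are therefore independent, and they are determined by the pairs that are not designated. Reveal the status of those pairs, and then that of the designated pairs that are not disguised. This determines all answers, and hence the output.

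The remaining $Y$ pairs are still edges independently with probability $p\le1/2$, so the output is correct with probability at most $(1-p)^Y$. The success probability is thus at most
\[
\mathbb E\big[(1-p)^Y\big]\le\big(1-pn^{-1/4}\big)^{\Delta/8}\le\exp\Big(-\frac{\Delta^2}{16n^{5/4}}\Big)\le\exp\Big(-\frac{n^{1/4}}{16}\Big)=o(1)\ ,
\]
which gives the desired contradiction.
\end{proof}

\section{Conclusion}\label{sec:conclusion}
We showed that $\Theta(\Delta^2\log n)$ adaptive \textsf{MIS} queries are necessary and sufficient for \textsf{GR} whenever $\Delta\le n^{1-\varepsilon}$, and that randomization saves at most a constant factor in this range. We also determined the non-adaptive randomized complexity up to a constant factor for every $\Delta$. Two questions remain.

First, we have not determined the adaptive complexity when $\Delta=n^{1-o(1)}$ and $\Delta=o(n)$. There, our bounds differ by a factor of $O(\min\{\log n/\lambda,\log\log n\})$. Is Algorithm~\ref{alg:main} still optimal, or do $o(\Delta^2\lambda)$ queries suffice when $n/\Delta$ grows very slowly?

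Second, the $\log\Delta$ gap for non-adaptive deterministic algorithms is untouched. As Michel and Scott \cite{ms25} showed, closing it amounts to a long-standing problem on cover-free families.

\end{document}
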